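# A short proof of the coarse decomposition of II₁ factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Popa's theorem that every separable II₁ factor $M$ contains a coarse copy of the hyperfinite II₁ factor $R$. The proof covers the full statement: $R$ can be placed inside any irreducible subfactor $P\subset M$, and made coarse and almost orthogonal with respect to any subalgebra $Q$ with $P\not\prec_M Q$. Each $2\times2$ matrix block of $R$ is obtained by attaching random signs to a partition of unity. Coarseness then follows from Fatou's lemma.

## 1. Introduction

The position of a subalgebra $B$ in a II₁ factor $M$ is reflected in the $B$-bimodule $L^2M$. This bimodule always contains the trivial one, $L^2B$. One calls $B$ *coarse* in $M$ when the rest of it embeds into a direct sum of copies of $L^2B\otimes L^2B$, as happens in a free product $M=B*B_0$.

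Popa discovered in [P18] that the hyperfinite II₁ factor can be put in this position inside every separable II₁ factor, subject to several further constraints. The purpose of this paper is to give a simple proof of his result, in the following form.

**1.1. Theorem.** *Let $M$ be a separable II₁ factor, $P\subset M$ an irreducible subfactor, $Q\subset M$ a von Neumann subalgebra with $P\not\prec_M Q$, and $\varepsilon>0$. There is a hyperfinite II₁ subfactor $R\subset P$ such that:*

*(a) the $R$–$R$ bimodule $L^2M\ominus L^2R$ is coarse, and consequently $R$ is mixing and strongly malnormal in $M$;*

*(b) the $R$–$Q$ bimodule $L^2M$ is coarse;*

*(c) $\|E_Q(b)\|_2\le\varepsilon\|b\|_1$ for all $b\in R$ with $\tau(b)=0$.*

The terminology is recalled in Section 2. The hypotheses always hold for $P=M$, $Q=\mathbb C$. Since $\|b\|_1\le\|b\|_2$, part (c) contains the relation $R\perp_\varepsilon Q$ of (Theorem 1.1 in [P18]). The refinements in (Theorem 4.2 in [P18]) are obtained in Corollary 4.3 below.

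The original proof builds $R$ as an increasing union of matrix algebras, a method going back to [P81]. Each new block is moved into position by a unitary constructed in an ultrapower, by incremental patching and with the help of the free independence theorem of [P92]. Coarseness of the limit is then derived from explicit rates of convergence and a criterion of Powers [Po67].

Fernández Quero, Ioana and Tan ([FIT26], Theorem 6.1) have since extended the coarseness theorem to general bimodules, allowing an auxiliary algebra to act as well. We do not recover that generality. Their proof, in Sections 3–6 of that paper, has four stages: an extension to bimodules of Popa's local quantization principle [P94], an integration argument, a construction of unitaries with prescribed mixing properties, and the recursive construction of $R$.

We keep the recursive construction and the Pauli bases of [P18]. As in [FIT26], our local argument consists of quantization followed by averaging. The simplification is in two places.

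First, the local argument is a single lemma, proved from scratch. A second moment formula in a matrix algebra gives a suitable partition of unity. We then choose arbitrary Pauli matrices under each projection of the partition and add them up with random signs. This produces the whole new block at once.

Second, the recursion only has to keep one sum of absolute values of coefficients bounded. The sum is lower semicontinuous, and its finiteness in the limit gives (a) and (b), while its value at $1$ gives (c).

Besides textbook facts, the only result used without proof is the standard reformulation of $P\not\prec_M Q$ stated in 2.2. Section 2 fixes notation and proves two routine facts about coarse bimodules. Section 3 contains the local lemma, and Section 4 the construction of $R$.

## 2. Some preliminaries

Subalgebras are unital, and bimodules are normal Hilbert bimodules. We write $\tau$ for the trace, $E_B$ for the trace preserving expectation onto $B$, and $M\ominus B=\ker E_B$. A *matrix subfactor* is a subalgebra isomorphic to some $\mathbb M_n(\mathbb C)$. A *symmetry* is a self-adjoint unitary. For background see [AP17].

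**2.1. Central vectors.** Let $N$ be a II₁ factor and $\mathcal H$ an $N$-bimodule. For $D\subset N$, let $\mathcal H^D$ be the space of vectors commuting with $D$. If $D$ is a matrix subfactor with matrix units $(e_{ij})_{i,j\le n}$, the orthogonal projection onto $\mathcal H^D$ is
$$\Phi_D(\xi)=\int_{\mathcal U(D)}u\xi u^*\,du=\frac1n\sum_{i,j}e_{ij}\xi e_{ji}.$$
Since $N=D\otimes(D'\cap N)$, we have
$$\Phi_D(\mathcal H^{D'\cap N})\subset\mathcal H^N,\qquad \mathcal H^{D'\cap N}=\operatorname{span}\,D\,\mathcal H^N. \tag{1}$$
The equality follows from the inclusion and the identity $\xi=n\sum_{i,j}e_{ij}\Phi_D(e_{ji}\xi)$.

**2.2. Intertwining.** Let $\langle M,e_Q\rangle$ be the basic construction for $Q\subset M$, with the trace $\operatorname{Tr}(xe_Qy)=\tau(xy)$. The notation $P\not\prec_M Q$ means that there is no non-zero $x\in M$ for which $L^2(PxQ)$ has finite dimension as a right $Q$-module. By (Theorem 2.1 in [P03]), it is equivalent to the absence of non-zero $P$-central vectors in $L^2\langle M,e_Q\rangle$.

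For $x,y\in M$ and a symmetry $\sigma\in M$, the relation $e_Qze_Q=E_Q(z)e_Q$ gives
$$\|E_Q(x\sigma y)\|_2^2=\langle\sigma(x^*e_Qx)\sigma,\ ye_Qy^*\rangle_{\operatorname{Tr}}. \tag{2}$$

**2.3. Coarse bimodules.** Let $A,S$ be tracial von Neumann algebras. An $A$–$S$ bimodule is *coarse* if it embeds into a direct sum of copies of $L^2A\otimes L^2S=L^2(A\bar\otimes S^{op})$. Equivalently, the two actions extend to a normal representation of $A\bar\otimes S^{op}$.

**2.3.1. Lemma.** *Let $\mathcal H$ be an $A$–$S$ bimodule and $(\xi_k)$ a dense sequence in $\mathcal H$. Assume there are $d_k\in L^1(A\bar\otimes S^{op})$ such that*
$$\langle a\xi_ks,\xi_k\rangle=(\tau\otimes\tau)\big((a\otimes s^{op})d_k\big),\qquad a\in A,\ s\in S.$$
*Then $\mathcal H$ is coarse.*

*Proof.* We have $(\tau\otimes\tau)(z^*zd_k)=\|z\xi_k\|^2\ge0$ for $z$ in the algebraic tensor product, so $d_k\ge0$ by Kaplansky's density theorem. Hence $zd_k^{1/2}\mapsto z\xi_k$ extends to a bimodular partial isometry $T_k:L^2(A\bar\otimes S^{op})\to\mathcal H$ whose range contains $\xi_k$. The map $(\eta_k)_k\mapsto\sum_k2^{-k}T_k\eta_k$ on the direct sum is bounded, bimodular and has dense range. Its polar decomposition gives the required embedding of $\mathcal H$. $\square$

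**2.4. Mixing and strong malnormality.** A diffuse subalgebra $R\subset M$ is *mixing* if $\|E_R(xuy)\|_2\to0$ for all $x,y\in M\ominus R$, as $u\in\mathcal U(R)$ tends weakly to $0$. It is *strongly malnormal* if it contains every $x\in M$ such that $L^2(AxR)$ has finite right $R$-dimension for some diffuse subalgebra $A\subset R$. The next implications are noted in (2.6.3 in [P18]); we include a proof for completeness.

**2.4.1. Lemma.** *If $L^2M\ominus L^2R$ is coarse, then $R$ is mixing and strongly malnormal in $M$.*

*Proof.* For vectors $\xi,\eta$ in a coarse $R$-bimodule,
$$\sup_{b\in R,\ \|b\|\le1}|\langle u\xi b,\eta\rangle|\to0$$
as $u\in\mathcal U(R)$ tends weakly to $0$. This is clear for elementary tensors, and follows in general by linearity and density. For contractions $x,y\in M\ominus R$, take $\xi=y$, $\eta=x^*$ and $b=E_R(xuy)^*$. This gives $\|E_R(xuy)\|_2^2\to0$, so $R$ is mixing.

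Now let $x$ and $A$ be as in the definition of strong malnormality, and let $f$ be the projection onto the closure of $(1-e_R)L^2(AxR)$. Then $f\in A'\cap\langle M,e_R\rangle$, $\operatorname{Tr}(f)<\infty$ and $f\le1-e_R$. Thus $f$ lies in the $\|\cdot\|_{2,\operatorname{Tr}}$-closed span of the elements $ye_Rz$ with $y,z\in M\ominus R$. For two such elements, mixing gives
$$\operatorname{Tr}\big(u(ye_Rz)u^*(y'e_Rz')\big)=\tau\big(E_R(z'uy)E_R(zu^*y')\big)\to0.$$
Letting $u$ tend weakly to $0$ in $\mathcal U(A)$, we get $\operatorname{Tr}(f)=\operatorname{Tr}(ufu^*f)\to0$. So $f=0$ and $x\in R$. $\square$

## 3. The local lemma

A *Pauli system* in a II₁ factor is a quadruple $\Sigma=(\sigma_0,\sigma_1,\sigma_2,\sigma_3)$ in which $\sigma_0=1$, the elements $\sigma_1,\sigma_2$ are anticommuting symmetries, and $\sigma_3=\sqrt{-1}\,\sigma_1\sigma_2$. It is an orthonormal basis of a copy of $\mathbb M_2(\mathbb C)$, made of symmetries.

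**3.1. Lemma.** *Let $N$ be a II₁ factor, $\mathcal H$ an $N$-bimodule, $F\subset\mathcal H\ominus\mathcal H^N$ a finite set and $\delta>0$. There is a Pauli system in $N$ such that*
$$|\langle\sigma_a\xi\sigma_b,\eta\rangle|<\delta\qquad\text{for all }\xi,\eta\in F,\ \ 1\le a,b\le3.$$

*Proof.* Put $\mathcal K=\mathcal H^{\oplus F}$ and $\zeta=(\xi)_{\xi\in F}\in\mathcal K$, so that $\zeta\perp\mathcal K^N$. After rescaling we may assume $\|\zeta\|\le1$. Fix $t>0$ with $27|F|^2t<\delta$.

*Step 1: a matrix subfactor.* This step is the convexity argument of [P81]. Let $D\subset N$ be a matrix subfactor with $\zeta'=\Phi_D(\zeta)\ne0$. By (1), $\zeta'\perp\mathcal K^{D'\cap N}$. The vector of least norm in the closed convex hull of $\{u\zeta'u^*\mid u\in\mathcal U(D'\cap N)\}$ both belongs to $\mathcal K^{D'\cap N}$ and is orthogonal to it, so it is $0$. Hence some $u\in\mathcal U(D'\cap N)$ satisfies
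$$\operatorname{Re}\langle u\zeta'u^*,\zeta'\rangle<\tfrac12\|\zeta'\|^2.$$
By the spectral theorem, we may perturb $u$ so that it is a linear combination of finitely many equivalent projections of $D'\cap N$ with sum $1$. Then $u$ and $D$ lie in a common matrix subfactor $D_1\subset N$, and
$$\|\Phi_{D_1}(\zeta)\|=\big\|\Phi_{D_1}\big(\tfrac12(\zeta'+u\zeta'u^*)\big)\big\|\le\tfrac{\sqrt3}{2}\|\Phi_D(\zeta)\|.$$

By iterating, we find $D\cong\mathbb M_n(\mathbb C)$ with $\|\Phi_D(\zeta)\|\le t$. This inequality persists when $D$ is enlarged, so we may take $n$ as large as we wish. We take $n\ge t^{-2}$, and so large that $\|p\eta\|\le t$ for all $\eta\in F$ and all projections $p\in N$ of trace $1/n$. The latter is possible because the left action is normal.

*Step 2: a random partition.* Let $v\in\mathcal U(D)$ be Haar distributed and put $p_k=ve_{kk}v^*$ for $1\le k\le n$. The matrix $\mathbb E(p_k\otimes p_k)$ has unnormalized trace $1$ and is supported on the symmetric tensors in $\mathbb C^n\otimes\mathbb C^n$. It commutes with the irreducible action of $U(n)$ on that space, so Schur's lemma gives the familiar formula
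$$\mathbb E(p_k\otimes p_k)=\frac1{n(n+1)}\Big(1\otimes1+\sum_{i,j}e_{ij}\otimes e_{ji}\Big).$$
Applying the linear map $x\otimes y\mapsto\langle x\zeta y,\zeta\rangle$ and summing over $k$, we get
$$\mathbb E\sum_k\|p_k\zeta p_k\|^2=\frac{\|\zeta\|^2+n\|\Phi_D(\zeta)\|^2}{n+1}\le2t^2.$$
We can therefore fix $v$ so that $\sum_k\|p_k\xi p_k\|^2\le2t^2$ for every $\xi\in F$.

*Step 3: random signs.* Choose any Pauli system $(s_a^k)_a$ in each corner $p_kNp_k$. Let $\epsilon_1^k,\epsilon_2^k$, $1\le k\le n$, be independent uniform signs, and put $\epsilon_3^k=\epsilon_1^k\epsilon_2^k$. For every outcome, the elements
$$\sigma_0=1,\qquad\sigma_a=\sum_k\epsilon_a^ks_a^k\quad(1\le a\le3)$$
form a Pauli system in $N$. Fix $\xi,\eta\in F$ and $1\le a,b\le3$, and put $c_{kl}=\langle s_a^k\xi s_b^l,\eta\rangle$. Then $|c_{kl}|\le\|p_k\xi p_l\|\,\|p_k\eta p_l\|$, and
$$\langle\sigma_a\xi\sigma_b,\eta\rangle=\sum_k\epsilon_a^k\epsilon_b^kc_{kk}+\sum_{k<l}Z_{kl},\qquad Z_{kl}=\epsilon_a^k\epsilon_b^lc_{kl}+\epsilon_a^l\epsilon_b^kc_{lk}.$$

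By Step 2 and the Cauchy–Schwarz inequality, the first sum has modulus at most $\sqrt2\,t$. The random variables $Z_{kl}$ are pairwise orthogonal. Indeed, given two different pairs, some index belongs to only one of them, and the signs carrying that index have mean zero and are independent of the signs carrying other indices. Since $\|p_k\eta p_l\|\le t$, it follows that
$$\mathbb E\Big|\sum_{k<l}Z_{kl}\Big|^2\le2\sum_{k,l}|c_{kl}|^2\le2t^2\sum_{k,l}\|p_k\xi p_l\|^2\le2t^2.$$
Thus $\mathbb E|\langle\sigma_a\xi\sigma_b,\eta\rangle|\le3t$. The sum of these expectations over all $9|F|^2$ choices of $(a,b,\xi,\eta)$ is less than $\delta$, so some choice of signs has the required property. $\square$

## 4. Constructing the coarse embedding

Let $M,P,Q,\varepsilon$ be as in Theorem 1.1. Being irreducible in $M$, the factor $P$ is of type II₁.

Suppose $B\subset P$ is a subalgebra and $\mathcal U\ni1$ is an orthonormal basis of $L^2B$ made of symmetries. For $y\in M$, put $y_B=y-E_B(y)$ and
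$$S(\mathcal U,y)=\sum_{u,v\in\mathcal U}|\langle uy_Bv,y_B\rangle|+\sum_{u\in\mathcal U}\|E_Q(y^*uy)\|_2\ \in[0,\infty].$$
If $B$ is a matrix subfactor and $\Sigma$ is a Pauli system in $B'\cap P$, then $\mathcal U\Sigma=\{u\sigma_a\}$ is a basis of the same kind for the matrix subfactor $B\vee\Sigma\cong B\otimes\mathbb M_2(\mathbb C)$.

**4.1. Lemma.** *Let $B\subset P$ be a matrix subfactor with a basis $\mathcal U$ as above. Given a finite set $Y\subset M$ and $\delta>0$, there is a Pauli system $\Sigma$ in $B'\cap P$ such that*
$$S(\mathcal U\Sigma,y)\le S(\mathcal U,y)+\delta\qquad\text{for all }y\in Y.$$

*Proof.* Put $N=B'\cap P$ and $\mathcal H=L^2M\oplus L^2\langle M,e_Q\rangle$. The assumptions $P'\cap M=\mathbb C$ and $P\not\prec_MQ$ say that $\mathcal H^P=\mathbb C1\oplus0$. By (1), $\mathcal H^N=B\oplus0$. Lemma 3.1 thus provides a net of Pauli systems $\Sigma$ in $N$ along which
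$$\langle\sigma_a\xi\sigma_b,\eta\rangle\to0\qquad\text{for all }\xi,\eta\in\mathcal H\ominus(B\oplus0),\ \ a,b\ne0. \tag{3}$$
By (2) and (3), for all $x,z\in M$ and $a\ne0$ we have
$$\|E_Q(x\sigma_az)\|_2\to0,\qquad\text{and hence}\qquad\tau(x\sigma_a)\to0. \tag{4}$$

We show that $S(\mathcal U\Sigma,y)\to S(\mathcal U,y)$ for every $y\in M$. The number of terms in these sums does not change along the net. By (4),
$$\|y_{B\vee\Sigma}-y_B\|_2^2=\sum_{u\in\mathcal U,\ a\ne0}|\tau(yu\sigma_a)|^2\to0.$$
So, up to an error tending to $0$, the quantity $S(\mathcal U\Sigma,y)$ equals
$$\sum_{u,v\in\mathcal U}\ \sum_{a,b=0}^3|\langle\sigma_a(uy_Bv)\sigma_b,y_B\rangle|+\sum_{u\in\mathcal U}\ \sum_{a=0}^3\|E_Q(y^*u\sigma_ay)\|_2.$$
In the first sum, the terms with $a,b\ne0$ tend to $0$ by (3), because $uy_Bv$ and $y_B$ are orthogonal to $B$. The terms in which exactly one of $a,b$ is $0$ tend to $0$ by (4). So do the terms of the second sum with $a\ne0$. The remaining terms add up to $S(\mathcal U,y)$. $\square$

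**4.2. Proof of Theorem 1.1.** Let $(y_k)_{k\ge1}$ be a $\|\cdot\|_2$-dense sequence in $M$, with $y_1=1$. Start from $B_0=\mathbb C$ and $\mathcal U_0=\{1\}$. By Lemma 4.1, we can choose recursively Pauli systems $\Sigma_n$ in $B_{n-1}'\cap P$ such that, with $B_n=B_{n-1}\vee\Sigma_n$ and $\mathcal U_n=\mathcal U_{n-1}\Sigma_n$,
$$S(\mathcal U_n,y_k)\le S(\mathcal U_{n-1},y_k)+2^{-n}\varepsilon,\qquad1\le k\le n.$$
Then $R=(\bigcup_nB_n)''\subset P$ is a hyperfinite II₁ factor, and $\mathcal U=\bigcup_n\mathcal U_n$ is an orthonormal basis of $L^2R$. Since $\|y_{B_n}-y_R\|_2\to0$ for every $y\in M$, Fatou's lemma gives
$$S(\mathcal U,y_k)\le\liminf_nS(\mathcal U_n,y_k)\le S(\mathcal U_{k-1},y_k)+\varepsilon<\infty,\qquad k\ge1. \tag{5}$$

Fix $y=y_k$. By (5), the series
$$d=\sum_{u,v\in\mathcal U}\langle uy_Rv,y_R\rangle\,u\otimes v^{op},\qquad d'=\sum_{u\in\mathcal U}u\otimes E_Q(y^*uy)^{op}$$
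converge absolutely in $L^2(R\bar\otimes R^{op})$ and $L^2(R\bar\otimes Q^{op})$ respectively. For $a,b\in\mathcal U$ and $q\in Q$, orthonormality of $\mathcal U$ gives
$$(\tau\otimes\tau)\big((a\otimes b^{op})d\big)=\langle ay_Rb,y_R\rangle,$$
$$(\tau\otimes\tau)\big((a\otimes q^{op})d'\big)=\tau(E_Q(y^*ay)q)=\langle ayq,y\rangle.$$
By linearity and normality in each variable, these identities hold for all $a,b\in R$. The vectors $(y_k)_R$ are dense in $L^2M\ominus L^2R$, and the $y_k$ are dense in $L^2M$. So Lemma 2.3.1 shows that both bimodules in the theorem are coarse. Together with Lemma 2.4.1, this proves (a) and (b).

For $k=1$ we have $(y_1)_R=0$ and $S(\mathcal U_0,1)=1$, so (5) reads
$$\sum_{u\in\mathcal U\setminus\{1\}}\|E_Q(u)\|_2\le\varepsilon. \tag{6}$$
If $b\in R$ has trace $0$, then $b=\sum_{u\ne1}\tau(bu)u$ in $L^2R$, with $|\tau(bu)|\le\|b\|_1$. Thus (6) gives (c). $\square$

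**4.3. Corollary.** *The subfactor $R$ constructed above also has the following properties.*

*1° For $1\le q\le2\le p\le\infty$, $b\in R\ominus\mathbb C$ and $x\in Q\ominus\mathbb C$, one has $\|E_Q(b)\|_q\le\varepsilon\|b\|_q$ and $\|E_R(x)\|_p\le\varepsilon\|x\|_p$.*

*2° There are hyperfinite II₁ factors $R=R_0\supset R_1\supset\cdots$, all coarse in $M$, with $\bigcap_nR_n=\mathbb C$.*

*Proof.* 1° The $L^p$-norms increase with $p$, so the first inequality follows from (c). For the second, write $E_R(x)=\sum_{u\ne1}\tau(xE_Q(u))u$. By (6), $\|E_R(x)\|\le\varepsilon\|x\|_2$.

2° Given $R_n$, choose a matrix subfactor $D\subset R_n$ with $\|E_{R_n}(y_k)-E_D(y_k)\|_2\le2^{-n}$ for $k\le n$. Since $R_n$ has no non-zero finite dimensional representation, $R_n\not\prec_{R_n}D$. Apply the theorem and 1° with $(R_n,R_n,D,2^{-n})$ in place of $(M,P,Q,\varepsilon)$. We obtain a hyperfinite subfactor $R_{n+1}$, coarse in $R_n$, with
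$$\|E_{R_{n+1}}(y_k)-\tau(y_k)1\|_2\le2^{-n}(1+\|y_k\|_2),\qquad k\le n.$$
These estimates force $\bigcap_nR_n=\mathbb C$. Finally,
$$L^2M\ominus L^2R_{n+1}=(L^2M\ominus L^2R_n)\oplus(L^2R_n\ominus L^2R_{n+1}),$$
and a coarse bimodule remains coarse over subalgebras. By induction, each $R_n$ is coarse in $M$. $\square$
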